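\documentclass[a4paper,12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\gl}{\mathfrak{gl}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{faketheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Leading words of polynomial identities:\\ a negative answer to Latyshev's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Latyshev asked whether the leading words of the multilinear identities of an associative algebra can always be obtained from finitely many of them, by multiplication and by order-preserving substitution. We show that they cannot. The counterexample is the algebra $M_{2,1}$ of $3\times 3$ supermatrices, over any field of characteristic $0$ or $p\geq 7$.
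\end{abstract}

\tableofcontents

\section{Introduction}

Let $A$ be an associative algebra over a field $\F$, and order the multilinear words in $x_1<x_2<\cdots$ lexicographically. Such a word is \emph{reducible} if an identity of $A$ expresses it as a linear combination of smaller words in the same variables. A reducible word remains reducible when we multiply it by new variables, or replace its variables by words in an order-preserving way. The reducible words that do not arise like this from shorter ones are called the \emph{obstructions} of $A$. We count them up to order-preserving renaming of the variables.

\begin{question}[Latyshev] \label{QuestionLatyshev}
Does every associative algebra have only finitely many obstructions?
\end{question}

In other words: does the multilinear part of every T-ideal have a finite Gr\"obner basis? Let $E=E_0\oplus E_1$ be the unital Grassmann algebra on countably many generators, and put
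$$ M_{2,1}:=\begin{pmatrix} E_0&E_0&E_1\\ E_0&E_0&E_1\\ E_1&E_1&E_0\end{pmatrix}. $$

\begin{faketheorem}[\ref{TheoremMain}]
If $\F$ has characteristic $0$ or $p\geq 7$, then $M_{2,1}$ has infinitely many obstructions.
\end{faketheorem}

Here is the background. Specht's problem asks whether the identities of an algebra follow from finitely many of them. Kemer proved that they do in characteristic $0$, \cite{Kemer}. Latyshev proposed Question \ref{QuestionLatyshev} as a combinatorial strengthening of Specht's problem. He answered it positively for the T-ideals generated by a product of commutators and by the triple commutator, \cite{Latyshev}. The general question is recorded as open by Belov and Kharitonov, \cite{BelovKharitonov}, and in the survey \cite{Kharitonov}; we know of no later solution. As these authors point out, a positive answer would solve Specht's problem for multilinear identities in every characteristic.

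Our theorem shows that the strengthening fails even in characteristic $0$, where the identities themselves are finitely based. It does not decide the multilinear Specht problem in positive characteristic, and we make no claim in characteristics $2$, $3$ and $5$. \newline

The proof rests on three explicit families of words $\alpha_N,\beta_N,\gamma_N$. The word $\gamma_N$ has a head, a long periodic middle part, and a tail. We obtain $\alpha_N$ by reversing the tail, and $\beta_N$ by deleting the head. Roughly speaking, a word is \emph{cancellable} if it can be removed from the front of the leading terms of any identity; see Definition \ref{DefinitionCancellable}.

\begin{faketheorem}[\ref{TheoremWords}]
The following hold for $M_{2,1}$ and every $N\geq 1$.
\begin{enumerate}
\item The monomial $x_{\gamma_N}$ is equal, on $M_{2,1}$, to a linear combination of trace monomials below $\gamma_N$.
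\item The words $\alpha_N$ and $\beta_N$ are cancellable. So is every word that is a union of three increasing subsequences.
\end{enumerate}
\end{faketheorem}

Thus the head and the tail conflict, however far apart they are, while a short subsequence cannot detect the conflict. \newline

Our method resembles the proof by Moens, \cite{Moens}, building on Higman, \cite{Higman}, that a Lie algebra with arithmetically-free support is nilpotent. There one considers a lexicographically extremal non-vanishing word, so that most terms of a linearised identity drop out. One then follows an invariant, the \emph{span}, which shrinks when the word is cut at its extremal letters. Our argument has a similar shape, but our span is a set of Young diagrams instead of a set of weights. In \cite{Moens} the shrinking forces a reduction within a bounded number of steps. Here it lets us carry a single piece of information along an arbitrarily long word.

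Two ideas are borrowed. Polynomials that absorb traces are due to Razmyslov, \cite{Razmyslov}; we include a short proof of the version that we need. A periodic word with two marked ends is the usual way to build an infinite antichain of permutations; see \cite{SpielmanBona}.

\paragraph{Structure of the text.} Section \ref{SectionWords} fixes the language of words and patterns. Section \ref{SectionMain} derives Theorem \ref{TheoremMain} from Theorem \ref{TheoremWords}. Section \ref{SectionDiagrams} proves Theorem \ref{TheoremWords}, and ends with a restatement in terms of permutation classes.

\section{Reducible words and obstructions} \label{SectionWords}

A \emph{letter} is a positive integer, and a \emph{word} is a finite sequence $w=(w_1,\ldots,w_n)$ of \emph{distinct} letters. We write $x_w:=x_{w_1}\cdots x_{w_n}$. A word $u$ is \emph{below} $w$ if, for some $0\leq t<n$, it begins with $(w_1,\ldots,w_t,j)$, where $j<w_{t+1}$. For words on the same set of letters, this is the lexicographical order.

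Two words have the same \emph{pattern} if they differ by an order-preserving renaming of letters. We say that $w$ \emph{contains} $u$ if some subsequence of $w$ has the same pattern as $u$. The \emph{sum} $u\oplus w$ is the word $u$ followed by a copy of $w$ whose letters are larger than those of $u$.

\begin{definition}[Reducibility, obstruction]
Fix an algebra $A$. A word $w$ is \emph{reducible} if $A$ satisfies a multilinear identity $x_w=\sum_u c_ux_u$ in which every $u$ is below $w$. Otherwise it is \emph{irreducible}. An \emph{obstruction} is a reducible word that contains no shorter reducible word.
\end{definition}

These notions depend only on the pattern. The irreducible words on a given set of letters form a basis of the multilinear polynomials modulo the identities of $A$.

\begin{lemma} \label{LemmaPatterns}
A word that contains a reducible word is reducible.
\end{lemma}

\begin{proof}
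Let $u$ be a reducible subsequence of $w$. Cut $w$ just before each letter of $u$. This gives an initial piece, possibly empty, and one piece starting with each letter of $u$. In the identity that reduces $u$, replace each letter by its piece, and multiply on the left by the initial piece. Then $u$ becomes $w$, and words below $u$ become words below $w$.
\end{proof}

\begin{remark}
Conversely, suppose that a segment of $w$ is obtained from $u$ by an order-preserving substitution of words for letters. The first letters of the substituted words have the pattern of $u$, so $w$ contains $u$. Our obstructions are therefore those of the introduction and of \cite{Kharitonov}.
\end{remark}

\begin{example}
The only obstruction of $A=\F$ is $(2,1)$. If $A$ satisfies a non-zero multilinear identity of degree $n$, then $(n,\ldots,2,1)$ is reducible.
\end{example}

\begin{definition}[Cancellable words] \label{DefinitionCancellable}
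A word $u$ with set of letters $X$ is \emph{cancellable} if the following holds for every finite set $Y$ of letters larger than those of $X$. Whenever
$$ r=x_u\, r'+(\text{a linear combination of monomials $x_v$ with $v$ below $u$}) $$
is a multilinear identity of $A$ on the letters $X\cup Y$, the polynomial $r'$ is also an identity of $A$. (If $Y$ is empty, this means that the scalar $r'$ is zero.)
\end{definition}

This too depends only on the pattern. Taking $Y=\emptyset$ shows that cancellable words are irreducible.

\begin{lemma} \label{LemmaSum}
If $u$ is cancellable and $w$ is irreducible, then $u\oplus w$ is irreducible.
\end{lemma}

\begin{proof}
An identity that reduces $u\oplus w$ has the form in Definition \ref{DefinitionCancellable}. Then $r'$ would be an identity that reduces $w$.
\end{proof}

\section{The identities of $M_{2,1}$} \label{SectionMain}

From now on, $\F$ has characteristic $0$ or $p\geq 7$, and $A:=M_{2,1}$. In this section we assume Theorem \ref{TheoremWords} and deduce Theorem \ref{TheoremMain}.

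\subsection{Three families of words}

Put $s_1:=1$, $s_2:=2$, $s_3:=3$, and for $i\geq 1$ put
$$ s_{i+3}:=3i+4,\qquad m_i:=3i+5,\qquad l_i:=3i+6 . $$
Thus $s_i<s_{i+1}<s_{i+2}<s_{i+3}<m_i<l_i$. For $N\geq 1$ we define the \emph{blocks}
$$ B_0:=(6,5,4),\qquad B_i:=(l_i,m_i,s_i)\ \ (1\leq i\leq N),\qquad B_{N+1}:=(s_{N+3},s_{N+2},s_{N+1}), $$
and, by concatenation, the words
\begin{align*}
\gamma_N&:=B_0\,B_1\cdots B_N\,B_{N+1},\\
\alpha_N&:=B_0\,B_1\cdots B_N\,(s_{N+1},s_{N+2},s_{N+3}),\\
\beta_N&:=B_1\cdots B_N\,B_{N+1}.
\end{align*}

\begin{example}
We have $\gamma_3=(6,5,4,\ \ 9,8,1,\ \ 12,11,2,\ \ 15,14,3,\ \ 13,10,7)$.
\end{example}

\begin{lemma} \label{LemmaSplit}
If $N\geq 3k+3$, then every subsequence of $\gamma_N$ of length at most $k$ is contained in $\alpha_N\oplus\beta_N$.
\end{lemma}

\begin{proof}
The subsequence misses three consecutive blocks $B_{i+1},B_{i+2},B_{i+3}$, for some $0\leq i\leq N-3$. The word $B_0\cdots B_i$ is a segment of $\alpha_N$, and its letters are at most $3i+6$. The word $B_{i+4}\cdots B_{N+1}$ is a segment of $\beta_N$, and its letters are at least $s_{i+4}=3i+7$.
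\end{proof}

\subsection{Removing traces}

The \emph{supertrace} of $a\in A$ is $\str(a):=a_{11}+a_{22}-a_{33}$. It lies in the central subalgebra $E_0$, it vanishes on commutators, and $\str(1)=1$. A \emph{trace monomial} is a multilinear expression
$$ x_u\,\str(x_{u'})\str(x_{u''})\cdots, $$
where $u$ may be empty and the traces may be absent. It is \emph{below} a word $w$ if $u$ is.

\begin{lemma} \label{LemmaAbsorb}
There are ordinary multilinear polynomials $c(\mathbf y)$ and $h(x,\mathbf y)$ such that $c$ is not an identity of $A$, and $\str(x)\,c(\mathbf y)=h(x,\mathbf y)$ on $A$.
\end{lemma}

\begin{proof}
Let $A^\circ$ be the kernel of $\str$. Its elements are the sums $\sum_b g_b b$, where $b$ runs over the eight matrices $e_{ij}$ ($i\neq j$), $e_{11}-e_{22}$, $e_{11}+e_{33}$, and $g_b\in E$ has the appropriate parity. If $f$ is multilinear of degree $n$, then
$$ f(g_1b_1,\ldots,g_nb_n)=g_1\cdots g_n\cdot f^*(b_1,\ldots,b_n), $$
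where $f^*(b_1,\ldots,b_n)\in M_3(\F)$ depends linearly on $f$. So vanishing on $A^\circ$ imposes at most $9\cdot 8^n$ linear conditions on $f$.

By Theorem \ref{TheoremWords}(2), every permutation of $1,\ldots,n$ that is a union of three increasing subsequences is irreducible. By \cite{Regev}, the number of these permutations is asymptotic to a positive constant times $9^n/n^4$. For large $n$ there is therefore a multilinear $f$ that vanishes on $A^\circ$ but not on $A$.

Let $j\geq 1$ be minimal such that $f$ vanishes whenever its first $j$ arguments lie in $A^\circ$. Put
$$ h:=f([y_1,y_1'],\ldots,[y_{j-1},y_{j-1}'],x,y_{j+1},\ldots,y_n). $$
Then $h$ vanishes whenever $x\in A^\circ$. We claim that $h$ is not an identity. By minimality, $f$ has a non-zero value with its first $j-1$ arguments in $A^\circ$. This value stays non-zero if we multiply each of these arguments by its own product $\xi\eta$ of two unused Grassmann generators. The arguments then become sums of commutators, because
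$$ ge_{ab}=[e_{aa},ge_{ab}]\ \ (a\neq b),\quad g(e_{11}-e_{22})=[ge_{12},e_{21}],\quad \xi\eta g(e_{11}+e_{33})=[g\xi e_{13},\eta e_{31}]. $$
The claim follows by multilinearity.

Since $x-\str(x)1\in A^\circ$, we have $h(x,\mathbf y)=\str(x)\,h(1,\mathbf y)$. So $c:=h(1,\mathbf y)$ is not an identity either.
\end{proof}

\begin{proposition} \label{PropositionReducible}
For every $N\geq 1$ there is an irreducible word $w$ such that $\gamma_N\oplus w$ is reducible.
\end{proposition}

\begin{proof}
Let $n$ be the length of $\gamma:=\gamma_N$. Using distinct new letters, all larger than those of $\gamma$, form the polynomial
$$ C:=c(\mathbf y^{(1)})\,z_1\,c(\mathbf y^{(2)})\,z_2\cdots z_{n-1}\,c(\mathbf y^{(n)}). $$
It is not an identity. Indeed, choose a value of $c$ with a non-zero $(a,b)$-entry, take $n$ copies of it on disjoint sets of Grassmann generators, and let every $z_i$ be $e_{ba}$. The $(a,b)$-entry of the product is then non-zero. After scaling $C$, we therefore have
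$$ C=x_w+(\text{a combination of monomials below } w)\quad\text{on } A, $$
for some irreducible word $w$.

By Theorem \ref{TheoremWords}(1), $x_\gamma$ is a combination of trace monomials below $\gamma$. Multiply this relation on the right by $C$. Each term has at most $n$ traces, and by Lemma \ref{LemmaAbsorb} we can absorb them into different factors $c(\mathbf y^{(i)})$. This does not change the word at the front of the term. Hence $x_\gamma C$ equals, on $A$, a combination of ordinary multilinear monomials below $\gamma$. It follows that $x_\gamma x_w$ is a combination of monomials below $\gamma\oplus w$.
\end{proof}

\subsection{Obstructions of unbounded length}

\begin{theorem} \label{TheoremMain}
If $\F$ has characteristic $0$ or $p\geq 7$, then $M_{2,1}$ has infinitely many obstructions.
\end{theorem}

\begin{proof}
Given $k$, put $N:=3k+3$ and choose $w$ as in Proposition \ref{PropositionReducible}. The word $\gamma_N\oplus w$ is reducible, so it contains an obstruction $u$. Suppose that $u$ has length at most $k$. By Lemma \ref{LemmaSplit}, it is then contained in $\alpha_N\oplus\beta_N\oplus w$. This last word is irreducible, by Theorem \ref{TheoremWords}(2) and two applications of Lemma \ref{LemmaSum}. That contradicts Lemma \ref{LemmaPatterns}. So there are obstructions of length greater than $k$, for every $k$.
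\end{proof}

\section{Young diagrams along a word} \label{SectionDiagrams}

It remains to prove the following result.

\begin{theorem} \label{TheoremWords}
The following hold for $M_{2,1}$ and every $N\geq 1$.
\begin{enumerate}
\item The monomial $x_{\gamma_N}$ is equal, on $M_{2,1}$, to a linear combination of trace monomials below $\gamma_N$.
\item The words $\alpha_N$ and $\beta_N$ are cancellable. So is every word that is a union of three increasing subsequences.
\end{enumerate}
\end{theorem}

\paragraph{Strategy of the proof.} For (1), we read $\gamma_N$ from left to right and record which Young diagrams can occur on sets of unread letters. The diagram $(2,2,2)$ never occurs. Reading the largest letter of a set removes a box from each forbidden diagram. The head $B_0$ therefore forbids $(1,1,1)$ on $\{s_1,s_2,s_3\}$. Each block $B_i$ passes this prohibition on to the next triple, and the tail violates it. For (2), we cancel the letters one at a time, by a version of the usual staircase argument with matrix units.

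\subsection{Permutations and tensors}

Let $V$ be the superspace with even basis vectors $e_1,e_2$ and odd basis vector $e_3$. For a finite set $S$ of integers, let $V^{\otimes S}$ be the tensor power with factors indexed by $S$. Factors are always reordered with the sign rule. We compose permutations from right to left, and let $\Sym(S)$ act on the right:
$$ \Big(\bigotimes_j v_j\Big)\pi=\pm\bigotimes_j v_{\pi(j)} . $$
This action commutes with that of the Lie superalgebra $\gl(V)$.

Let $Z$ be a finite set of letters. We identify $\pi\in\Sym(\{0\}\cup Z)$ with a trace monomial on $Z$. The cycle $(0\ i_1\cdots i_k)$ gives the factor $x_{i_1}\cdots x_{i_k}$, and every other cycle $(j_1\cdots j_k)$ gives a factor $\str(x_{j_1}\cdots x_{j_k})$.

For a partition $\lambda$ of $h:=|S|\leq 6$, let
$$ \varepsilon^S_\lambda:=\frac{\chi^\lambda(1)}{h!}\sum_{\tau\in\Sym(S)}\chi^\lambda(\tau)\,\tau $$
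be the corresponding central idempotent. Since $6!\neq 0$ in $\F$, the algebra $\F\Sym(S)$ is split semisimple and the usual branching rule holds. We use three standard facts.

\begin{itemize}
\item[(F1)] An element of $\F\Sym(\{0\}\cup Z)$ vanishes on $A$, as a trace polynomial, if and only if it acts as zero on $V^{\otimes(\{0\}\cup Z)}$; see \cite{Razmyslov,Berele}.
\item[(F2)] Let $|S|\leq 6$, and let $W$ be a superspace of dimension $(a|b)$. Then $W^{\otimes S}\varepsilon^S_\lambda\neq 0$ if and only if $\lambda_{a+1}\leq b$; see \cite{BereleRegev}.
\item[(F3)] Let $|S|\leq 6$. Then $V^{\otimes S}\varepsilon^S_\lambda$ is zero or simple under the joint action of $\gl(V)$ and $\Sym(S)$; see \cite{BereleRegev}. So if a $\gl(V)$-submodule of $V^{\otimes S}$ contains a $\Sym(S)$-stable subspace $U$ with $U\varepsilon^S_\lambda\neq 0$, then it contains $V^{\otimes S}\varepsilon^S_\lambda$.
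\end{itemize}

\begin{remark}
These facts are usually stated in characteristic $0$, but they also hold for $p\geq 7$. Fact (F1) is a direct evaluation on matrix units with Grassmann coefficients. In (F2), the idempotent is defined over $\Z[1/30]$, so its rank does not depend on $\F$. For (F3), note that $|S|!$ is invertible, so the commutant of $\Sym(S)$ is spanned by the symmetrised tensors in $\End(V)^{\otimes S}$. Induction on the number of factors different from $1$ shows that these lie in the algebra generated by $\gl(V)$. The double centraliser theorem then applies.
\end{remark}

\subsection{Shrinking the span}

Write $\gamma_N=(g_1,\ldots,g_n)$ and $g_0:=0$. Let $\psi$ be a linear form on $\F\Sym(\{0,\ldots,n\})$ that vanishes on the trace identities of $A$ and on the trace monomials below $\gamma_N$. To prove Theorem \ref{TheoremWords}(1), we must show that $\psi(x_{\gamma_N})=0$.

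For $0\leq t\leq n$, let $\Pi_t$ be the set of permutations $\pi$ with $\pi(g_{i-1})=g_i$ for $1\leq i\leq t$. These are the trace monomials that begin with $x_{g_1}\cdots x_{g_t}$. The letters $g_{t+1},\ldots,g_n$ are \emph{unread} at time $t$. If $T$ is a set of unread letters, then $\Pi_t$ is stable under left multiplication by $\Sym(T)$.

\begin{definition}[Span]
Let $T$ be a set of at most six letters that are unread at time $t$. Its \emph{span} is
$$ \Sigma_t(T):=\{\lambda\vdash |T| \;:\; \psi(\varepsilon^T_\lambda\pi)\neq 0\text{ for some }\pi\in\Pi_t\}. $$
\end{definition}

Since $\Pi_{t+1}\subseteq\Pi_t$, the span of a fixed set can only decrease with time. By (F1) and (F2), the diagram $(2,2,2)$ lies in no span.

\begin{lemma}[Reading a largest letter] \label{LemmaShrink}
Suppose that $v:=g_{t+1}$ is the largest letter of $T$, and that $\mu\vdash|T|$ is not in $\Sigma_t(T)$. If $\lambda$ is obtained from $\mu$ by removing a box, then $\lambda\notin\Sigma_{t+1}(T\setminus\{v\})$.
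\end{lemma}

\begin{proof}
Put $S:=T\setminus\{v\}$, and take $\pi\in\Pi_{t+1}$ and $\tau\in\Sym(T)$. The trace monomial $\tau\pi$ begins with $x_{g_1}\cdots x_{g_t}x_{\tau(v)}$. If $\tau(v)\neq v$, it is below $\gamma_N$, so $\psi(\tau\pi)=0$. The equation $\psi(\varepsilon^T_\mu\pi)=0$ thus becomes
$$ \psi(z\pi)=0,\qquad\text{where } z:=\sum_{\tau\in\Sym(S)}\chi^\mu(\tau)\,\tau . $$
By linearity we may replace $\pi$ with $\varepsilon^S_\lambda\pi$. By the branching rule, $z\varepsilon^S_\lambda$ is a non-zero multiple of $\varepsilon^S_\lambda$. Hence $\psi(\varepsilon^S_\lambda\pi)=0$.
\end{proof}

\begin{lemma}[Transport] \label{LemmaTransport}
Suppose that $|T|=4$ and $(2,1,1)\notin\Sigma_t(T)$. If $(1,1,1)\notin\Sigma_t(S)$ for one $3$-element subset $S$ of $T$, then the same holds for all of them.
\end{lemma}

\begin{proof}
For every $3$-element subset $S$ of $T$, the branching rule gives
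$$ \varepsilon^S_{(1,1,1)}=\varepsilon^T_{(2,1,1)}\,\varepsilon^S_{(1,1,1)}+\varepsilon^T_{(1,1,1,1)} . $$
So $\psi(\varepsilon^S_{(1,1,1)}\pi)=\psi(\varepsilon^T_{(1,1,1,1)}\pi)$ for $\pi\in\Pi_t$. The right-hand side does not depend on $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremWords}(1)]
We claim that
$$ (1,1,1)\notin\Sigma_{3i}(\{s_i,s_{i+1},s_{i+2}\})\qquad\text{for } 1\leq i\leq N+1 . $$
For $i=1$, start from $T=\{1,\ldots,6\}$ and read $6,5,4$. Lemma \ref{LemmaShrink} successively excludes $(2,2,1)$, $(2,1,1)$ and $(1,1,1)$.

Suppose that the claim holds for some $i\leq N$. At time $3i$, the set $\{s_i,\ldots,s_{i+3},m_i,l_i\}$ is unread, and the next two letters are $l_i$ and $m_i$. Two applications of Lemma \ref{LemmaShrink}, starting from $(2,2,2)$, give
$$ (2,1,1)\notin\Sigma_{3i+2}(\{s_i,\ldots,s_{i+3}\}). $$
At time $3i+2$, the diagram $(1,1,1)$ is still excluded on $\{s_i,s_{i+1},s_{i+2}\}$. By Lemma \ref{LemmaTransport}, it is also excluded on $\{s_{i+1},s_{i+2},s_{i+3}\}$. It stays excluded there after we read $s_i$. This proves the claim.

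Finally, take $i=N+1$ and read $s_{N+3},s_{N+2},s_{N+1}$. Lemma \ref{LemmaShrink} successively excludes $(1,1)$, $(1)$ and the empty diagram. The last exclusion says that $\psi$ vanishes on $\Pi_n=\{x_{\gamma_N}\}$.
\end{proof}

\subsection{Cancelling letters}

Let $u=(u_1,\ldots,u_n)$ be a word, and let $r$ be an identity on $X\cup Y$ of the form in Definition \ref{DefinitionCancellable}. Put $Z_t:=(X\cup Y)\setminus\{u_1,\ldots,u_t\}$. Let $r_t$ be the sum of the terms of $r$ that begin with $x_{u_1}\cdots x_{u_t}$, with this prefix removed. Then $r_0=r$, $r_n=r'$, and
\begin{equation} \label{EquationStep}
r_t=x_{u_{t+1}}\,r_{t+1}+\sum_{j\in Z_t,\ j<u_{t+1}}x_j\,r_{t,j}
\end{equation}
for suitable polynomials $r_{t,j}$. For $S\subseteq Z_t$ we define
$$ K_t(S):=\{a\in V^{\otimes S}\;:\;(a\otimes b)\,r_t=0\text{ for all } b\in V^{\otimes((\{0\}\cup Z_t)\setminus S)}\}. $$
This is a graded subspace. It is a $\gl(V)$-submodule, because $Da\otimes b=D(a\otimes b)\mp a\otimes Db$ for homogeneous $D\in\gl(V)$ and $a$. If $S'\subseteq Z_t$ is disjoint from $S$, then $K_t(S)\otimes V^{\otimes S'}\subseteq K_t(S\cup S')$. By (F1), we have $K_t(S)=V^{\otimes S}$ exactly when $r_t$ is an identity.

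\begin{lemma}[One step] \label{LemmaStep}
Let $v:=u_{t+1}$, and let $S\subseteq Z_{t+1}$ contain all letters of $Z_t$ smaller than $v$. Let $a\in V^{\otimes S}$ be a combination of basis tensors, none of which has the factor $e_k$ at a letter smaller than $v$. If $a\otimes e_k\in K_t(S\cup\{v\})$, with $e_k$ at the letter $v$, then $a\in K_{t+1}(S)$.
\end{lemma}

\begin{proof}
Let $b$ be a basis tensor on the remaining indices. Then $r_t$ annihilates $(a\otimes b)\otimes e_k$. A monomial that begins with $x_j$ moves the factor at $j$ to the index $0$. Now project onto the tensors that have $e_k$ at the index $0$. This removes the sum over $j<v$ in \eqref{EquationStep}. In the group algebra, $x_vr_{t+1}$ is the product $r_{t+1}\cdot(0\ v)$. We are left with
$$ \big((a\otimes b)\,r_{t+1}\otimes e_k\big)\,(0\ v)=0, $$
and so $(a\otimes b)\,r_{t+1}=0$.
\end{proof}

\begin{lemma}[Colourings] \label{LemmaColouring}
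Suppose that $K_t(\{u_{t+1},\ldots,u_n\})$ contains a basis tensor such that, for each $k$, the letters carrying $e_k$ form an increasing subsequence of $u$. Then $r'$ is an identity.
\end{lemma}

\begin{proof}
Each letter carries a different basis vector from all the smaller letters that follow it. We may therefore apply Lemma \ref{LemmaStep} to $u_{t+1},\ldots,u_n$ in turn. This gives $K_n(\emptyset)=\F$.
\end{proof}

\begin{lemma}[Few smaller letters] \label{LemmaFew}
Suppose that $r_t$ is an identity, and let $S$ be the set of letters of $Z_t$ smaller than $u_{t+1}$.
\begin{enumerate}
\item If $|S|\leq 4$, then $r_{t+1}$ is an identity.
\item If $|S|=5$, then $K_{t+1}(S)$ contains every basis tensor with three factors $e_1$, and every basis tensor with four factors $e_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{LemmaStep}, $K_{t+1}(S)$ contains $\langle e_1,e_2\rangle^{\otimes S}$ and $\langle e_1,e_3\rangle^{\otimes S}$. By (F2) and (F3), it contains $V^{\otimes S}\varepsilon^S_\lambda$ whenever $\lambda_3=0$ or $\lambda_2\leq 1$. The only diagram with at most five boxes that satisfies neither condition is $(2,2,1)$. This proves (1).

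A basis tensor as in (2) is symmetric in three letters, or alternating in four. The diagram $(2,2,1)$ has no row of length three and no column of length four. So $\varepsilon^S_{(2,2,1)}$ annihilates the tensor, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremWords}(2)]
If $u$ is a union of three increasing subsequences, we apply Lemma \ref{LemmaColouring} with $t=0$. \newline

Next, let $u=\alpha_N$. Its first letter is $6$, so Lemma \ref{LemmaFew}(2) gives
$$ e_1\otimes e_1\otimes e_1\otimes e_2\otimes e_3\in K_1(\{1,2,3,4,5\}). $$
Extend this tensor by placing $e_1$ at every further $s_i$, $e_2$ at every $m_i$, and $e_3$ at every $l_i$. The subsequences $(s_1,\ldots,s_{N+3})$, $(4,m_1,\ldots,m_N)$ and $(5,l_1,\ldots,l_N)$ of $\alpha_N$ are increasing. So Lemma \ref{LemmaColouring} applies with $t=1$. \newline

Finally, let $u=\beta_N$. We show that each of the blocks $B_1,\ldots,B_N$ can be cancelled. Put $t:=3(i-1)$, where $1\leq i\leq N$, and suppose that $r_t$ is an identity. The next letter is $l_i$, and the smaller letters of $Z_t$ are $s_i<s_{i+1}<s_{i+2}<s_{i+3}<m_i$. By Lemma \ref{LemmaFew}(2), the space $K_{t+1}$ on these five letters contains
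$$ e_1\otimes a\otimes e_3\qquad\text{and}\qquad e_3\otimes e_3\otimes e_3\otimes e_3\otimes e_1, $$
for each rearrangement $a$ of $e_1\otimes e_1\otimes e_2$. In each of these tensors, the factor at $m_i$ differs from the other four. Moreover, $s_i$ is the smallest remaining letter. We may thus apply Lemma \ref{LemmaStep} to $m_i$ and then to $s_i$.

It follows that $K_{t+3}(S)$, for $S:=\{s_{i+1},s_{i+2},s_{i+3}\}$, contains the three tensors $a$ and the tensor $e_3\otimes e_3\otimes e_3$. These span a $\Sym(S)$-module with constituents $(3)$, $(2,1)$ and $(1,1,1)$. By (F3), we get $K_{t+3}(S)=V^{\otimes S}$, so $r_{t+3}$ is an identity.

By induction, $r_{3N}$ is an identity. Lemma \ref{LemmaFew}(1) now cancels the three letters of $B_{N+1}$.
\end{proof}

\subsection{Permutation classes}

A set of permutations that is closed under taking patterns is called a \emph{permutation class}. Its \emph{basis} is the set of minimal permutations outside it. By Lemma \ref{LemmaPatterns}, the irreducible words of an algebra form such a class. The number of its members of length $n$ is the codimension $c_n$, that is, the dimension of the multilinear polynomials of degree $n$ modulo the identities. Theorem \ref{TheoremMain} then reads as follows.

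\begin{corollary}
The irreducible words of $M_{2,1}$ form a permutation class with an infinite basis. Hence, for every $k$, there is an $n$ such that more than $c_n(M_{2,1})$ permutations of length $n$ avoid the leading words of all multilinear identities of degree at most $k$.
\end{corollary}

\end{document}
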